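\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{An asymptotic Riemann--Roch theorem for $0$-cycles\\ on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of a $0$-cycle on a surface is the largest number of arbitrary points that can be subtracted from it while its class stays effective. On a $K3$ surface, it is computed by Voisin's description of O'Grady's filtration. We prove that on a surface with very ample canonical bundle, the multiples of any $0$-cycle of positive degree have rank $\frac12(k-\sqrt{K^2k})+O(k^{1/4})$, where $k$ is their degree, and that the upper bound holds for all cycles of degree $k$. This is the sharp form, for these surfaces, of Mumford's bound $k/2$. We also prove that when the canonical map is birational, a $(k-d)$-dimensional family of rationally equivalent effective cycles of degree $k$ passes through at most $5d^2$ general points, whatever the value of $k$.
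\end{abstract}

\section{Introduction}

Let $S$ be a smooth projective complex surface and $z\in CH_0(S)$ a class of degree $k$. The effective cycles in this class form a countable union $O_z\subset S^{(k)}$ of closed subvarieties, called the orbit of $z$. It plays the role of the complete linear system of a divisor on a curve, and the Riemann--Roch problem asks how large it is. Its dimension alone says little about $S$, since linear systems on one fixed curve of $S$ already give orbits of dimension at least $k-O(1)$. We therefore also count the points that can be prescribed. The {\it rank} of $z$ is
$$r(z):=\max\{r,\ z-x_1-\ldots-x_r\ \text{is an effective class for all}\ x_1,\ldots,x_r\in S\},$$
with $r(z)=-1$ if $z$ is not effective. On a curve this definition gives ${\rm dim}\,|z|$; it is the one used for graphs in \cite{BN}. On a surface we have ${\rm dim}\,O_z\geq 2r(z)$ for $z$ effective. The basic result on these numbers is the following.

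\begin{theorem}[Mumford \cite{Mu}]\label{mumford}
Let $Z\subset S^k$ be a subvariety such that the cycles $\sum_ix_i$, $(x_i)\in Z$, are all rationally equivalent. For every $\sigma\in H^0(S,K_S)$, the form $\sum_ipr_i^*\sigma$ vanishes on $Z_{reg}$. Consequently, if $p_g(S)>0$ and $z$ is effective of degree $k$, then ${\rm dim}\,O_z\leq k$ and $r(z)\leq k/2$.
\end{theorem}

For a $K3$ surface $X$ the answer is known exactly. Let $c_X$ be the Beauville--Voisin class \cite{BV}. O'Grady \cite{OG} filters $CH_0(X)$ by the sets $S_d(X)$ of classes $z'+ac_X$, with $z'$ effective of degree $d$ and $a\in\mathbf{Z}$.

\begin{theorem}[Voisin {\cite[Theorem 1.4]{Vo15}}]\label{voisin}
Let $k>d\geq0$. A class $z$ of degree $k$ on a projective $K3$ surface $X$ lies in $S_d(X)$ if and only if $O_z$ is nonempty of dimension at least $k-d$.
\end{theorem}

Write $d(z)$ for the least $d$ such that $z\in S_d(X)$. Theorem \ref{voisin} contains a Riemann--Roch formula: for $z$ effective of degree $k$,
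\begin{equation}\label{rrk3}
r(z)=\Big\lfloor\frac{k-d(z)}{2}\Big\rfloor .
\end{equation}
Indeed, ${\rm dim}\,O_z\geq2r(z)$ gives $d(z)\leq k-2r(z)$. Conversely, $z-x_1-\ldots-x_r$ lies in $S_{d(z)+r}(X)$ by \cite[Lemma 2.6]{Vo15}, so it is effective once $k-r\geq d(z)+r$.

Theorem \ref{voisin} has been the starting point of much work on derived categories and hyper-K\"ahler varieties \cite{Vo16,SYZ,MZ}, and orbits on abelian varieties are studied in \cite{Vo18}. All this concerns varieties with trivial canonical bundle. In general type, Theorem \ref{mumford} and its extensions by Roitman \cite{Ro} lead to Cayley--Bacharach conditions, which control cycles whose degree is small compared with the positivity of $K_S$ (see \cite{LP,BDELU}). For a fixed surface and large $k$, we are not aware of any earlier improvement of the bound $k/2$ by an unbounded term.

Our main result determines the correction term when $K_S$ is very ample, for instance for all smooth surfaces of degree at least $5$ in $\mathbf{P}^3$.

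\begin{theorem}\label{main}
Assume that $K_S$ is very ample.
\begin{enumerate}
\item There is a constant $c$, depending only on $S$, such that every $z\in CH_0(S)$ of degree $k>0$ satisfies
$$r(z)\leq\frac12\Big(k-\sqrt{K_S^2\,k}\Big)+c\,k^{1/4}.$$
\item For every $z\in CH_0(S)$ of positive degree, we have as $N\to\infty$
$$r(Nz)=\frac12\Big(k-\sqrt{K_S^2\,k}\Big)+O(k^{1/4}),\qquad k=N\,{\rm deg}\,z.$$
\end{enumerate}
\end{theorem}

\begin{remark}{\rm If $D$ is a positive multiple of $K_S$ and $k=D^2$, the main term is $\frac12(D^2-K_S\cdot D)$, as in the Riemann--Roch formula for $D$. Statement 1 thus says that no rational equivalence, however it is produced, does asymptotically better than the obvious ones between complete intersections of two curves of $|D|$. No conjecture on $CH_0(S)$ is used. Statement 2 shows that $K_S^2$ can be read from the monoid of effective classes in $CH_0(S)$.}
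\end{remark}

Our second result is the counterpart of Theorem \ref{voisin} in general type. On a $K3$ surface, by (\ref{rrk3}), orbits of the maximal dimension $k$ pass through arbitrarily many general points. This is impossible when the canonical map is birational, even if the dimension is allowed to drop by a fixed amount.

\begin{theorem}\label{orbits}
Assume that the canonical map of $S$ is birational onto its image. Let $Z\subset S^k$ be an irreducible closed subvariety of dimension $k-d$ parametrizing rationally equivalent cycles. If $Z$ dominates a product of $r$ factors of $S^k$, then $r\leq5d^2$.
\end{theorem}

The bound depends neither on $k$ nor on $S$. Its quadratic order is optimal, by statement 2 of Theorem \ref{main}. It implies that, apart from boundedly many parameters, large orbits come from curves.

\begin{corollary}\label{curves}
For $S$ and $Z$ as in Theorem \ref{orbits}, a general point of $Z$ lies on a subvariety $Z_1\subset Z$ of codimension at most $10d^2$ such that $Z_1\subset C^k$ for some, possibly reducible, curve $C\subset S$.
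\end{corollary}

\begin{corollary}\label{order}
If the canonical map of $S$ is birational and ${\rm deg}\,z>0$, then for large $N$ and $k=N\,{\rm deg}\,z$, the difference $k/2-r(Nz)$ lies between two positive multiples of $\sqrt{k}$.
\end{corollary}

\begin{remark}{\rm Some hypothesis on the canonical map is needed. If $S$ is a double cover of $\mathbf{P}^2$ and $z$ is a fibre, then $r(Nz)\geq N=k/2$. If $p_g(S)=0$, Bloch's conjecture, of which a proof is announced in \cite{OAI}, gives $r(z)=k-O(1)$. We do not determine the second term for the surfaces of general type with $p_g>0$ whose canonical bundle is not very ample. Our method needs several $2$-forms, so it says nothing about the conjectures of \cite{OG,Vo16} that remain open for $K3$ surfaces and hyper-K\"ahler varieties.}
\end{remark}

The proofs apply Theorem \ref{mumford} to all $2$-forms at once. The tangent space $W$ to an orbit is a space of sections of a skyscraper sheaf, and its dimension grows by at most $2d$ under multiplication by $H^0(S,K_S)$. In Section \ref{secorbits}, a linear version of Pl\"unnecke's inequality turns this into Theorem \ref{orbits}. To reach the exact constant, we attach to $W$ a coherent sheaf on $S$, whose parts of dimension $2$, $1$ and $0$ share the growth of $W$. Section \ref{secsheaves} gives estimates for sheaves of dimension $1$ and $2$. In Section \ref{secupper}, Serre duality reduces the part of dimension $0$ to the torsion free case, and the upper bound follows. Section \ref{seclower} constructs cycles of large rank.

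\section{Orbits of large dimension}\label{secorbits}

In this section the canonical map of $S$ is assumed to be birational, and we prove Theorem \ref{orbits}. We write $\cO(1)=K_S$ and $V=H^0(S,K_S)$, and we let $V^j$ be the image of ${\rm Sym}^jV$ in $H^0(\cO(j))$. Let $\cM$ be a coherent sheaf whose support avoids the base locus of $V$. For a subspace $Y\subset H^0(\cM)$, we have subspaces $V^jY\subset H^0(\cM(j))$, and we call
$$\gamma(Y):={\rm dim}\,VY-{\rm dim}\,Y$$
the {\it growth} of $Y$. A general $\ell\in V$ acts injectively on $\cM$, so $\gamma(Y)\geq0$. Sheaves of finite length are identified with their spaces of sections. If $U$ is such a sheaf and $I\subset S$, we denote by $U_I$ the summand of $U$ supported on $I$.

Fix a countable algebraically closed field $\mathbf{F}\subset\mathbf{C}$ over which $S$ is defined. A finite set $I\subset S$ is {\it generic} if the corresponding point of $S^{|I|}$ lies on no proper closed subvariety defined over $\mathbf{F}$. Subsets of generic sets are generic.

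\begin{lemma}\label{tangent}
Let $Z$, $d$ and $r$ be as in Theorem \ref{orbits}. There are a finite set $\Gamma\subset S$, disjoint from the base locus and mapped injectively by the canonical map, and a subspace $W\subset U:=\bigoplus_{x\in\Gamma}T_{S,x}$, such that:
\begin{enumerate}
\item ${\rm dim}\,W\leq|\Gamma|\leq k$ and $\gamma(W)\leq2d$;
\item for some $I\subset\Gamma$ with $|I|=r$, the projection $W\to U_I$ is onto and $W\cap U_I=0$;
\item every $J\subset\Gamma$ such that $W\to U_J$ is onto is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_{k'}$ be the distinct dominant maps among the projections $pr_i:Z\to S$, and let $n_i>0$ be the number of times $p_i$ occurs. The $r$ given projections are among them. Let $Z'\subset S^{k'}$ be the image of $Z$. Each nondominant projection has image of dimension at most $1$, so $k'-{\rm dim}\,Z'\leq d$. These projections pull back $2$-forms to zero, so Theorem \ref{mumford} gives $\sum_in_ipr_i^*\sigma=0$ on $Z'_{reg}$ for all $\sigma\in V$.

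Fix $\sigma_0\neq0$ in $V$. Let $(x_1,\ldots,x_{k'})$ be a very general point of $Z'$, let $W$ be the tangent space to $Z'$ there, and put $\Gamma=\{x_1,\ldots,x_{k'}\}$. The $x_i$ are distinct, and lie in an open set where $\sigma_0$ does not vanish and the canonical map is injective. We trivialize $K_S$ along $\Gamma$ by $\sigma_0$, and give $U$ the symplectic form $\omega=\bigoplus_in_i\sigma_0(x_i)$. The vanishing above reads
$$\omega(\sigma w,w')=0\quad\text{for}\ \sigma\in V,\ w,w'\in W.$$
Thus $W\subset VW\subset W^\perp$. As ${\rm dim}\,W^\perp-{\rm dim}\,W=2(k'-{\rm dim}\,Z')$, we get 1.

Let $I$ correspond to the $r$ given factors. Then $W\to U_I$ is onto by generic smoothness. An element of $W\cap U_I$ is orthogonal to $W$, hence to all of $U_I$, so it is zero. This proves 2. Finally, if $W\to U_J$ is onto, then $Z'$ dominates $S^{|J|}$, and 3 holds because our point is very general.
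\end{proof}

Small growth under $V$ does not imply small growth under $V^j$, but it does after passing to a subspace of controlled codimension. Given $\lambda>0$, call $Y\subset H^0(\cM)$ {\it $\lambda$-tight} if
$$\gamma(Y)-\gamma(Y')\leq\lambda\,{\rm dim}\,Y/Y'\quad\text{for all}\ Y'\subset Y.$$
This condition, like $\gamma(Y)$, depends only on the kernel of $V\otimes Y\to VY$. The next lemma adapts Petridis' proof \cite{Pe} of Pl\"unnecke's inequality; see \cite{Le} for other linear versions.

\begin{lemma}\label{plunnecke}
\begin{enumerate}
\item Every $W\subset H^0(\cM)$ contains a $\lambda$-tight subspace $Y$ with $\gamma(Y)+\lambda\,{\rm dim}\,W/Y\leq\gamma(W)$.
\item If $Y$ is $\lambda$-tight, then $\gamma(V^jY)\leq(1+\lambda)^j\gamma(Y)$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(Y)={\rm dim}\,VY-(1+\lambda)\,{\rm dim}\,Y$. A space is $\lambda$-tight when it minimizes $\phi$ among its subspaces. For 1, take $Y\subset W$ with $\phi(Y)$ minimal.

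Since $V(Y_1\cap Y_2)\subset VY_1\cap VY_2$, we have
$$\phi(Y_1+Y_2)+\phi(Y_1\cap Y_2)\leq\phi(Y_1)+\phi(Y_2).$$
Hence adding a $\lambda$-tight space to any space does not increase $\phi$. If $Y_1$ and $Y_2$ are $\lambda$-tight and $Y'\subset Y_1+Y_2$, it follows that $\phi(Y_1+Y_2)\leq\phi(Y'+Y_1)\leq\phi(Y')$. So sums of $\lambda$-tight spaces are $\lambda$-tight. Now $V$ has a basis of elements acting injectively on $\cM$, and multiplication by such an element $\ell$ preserves growth and tightness. Therefore $V^jY$ is $\lambda$-tight. Testing this on the subspace $\ell V^{j-1}Y$, whose codimension and growth both equal $\gamma(V^{j-1}Y)$, gives $\gamma(V^jY)\leq(1+\lambda)\gamma(V^{j-1}Y)$.
\end{proof}

\begin{lemma}\label{separate}
Let $\Gamma$ be a finite set disjoint from the base locus and mapped injectively by the canonical map. Let $I\subset\Gamma$ be generic, with $|I|\leq{\rm dim}\,V^{b-1}$. Then some $P\in V^b$ vanishes on $I$ and at no other point of $\Gamma$.
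\end{lemma}

\begin{proof}
It is enough to avoid one point $y\in\Gamma\setminus I$ at a time. The set $I$ imposes independent conditions on $V^{b-1}$, so for each $x\in I$ there is $P_x\in V^{b-1}$ vanishing on $I\setminus\{x\}$ but not at $x$. Take $\ell_x\in V$ vanishing at $y$ but not at $x$, and $\ell\in V$ not vanishing at $y$. Then $\ell^b-\sum_xa_x\ell_xP_x$ works for suitable scalars $a_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
Assume $r\geq1$, and take $\Gamma$, $I$ and $W$ from Lemma \ref{tangent}. Let $b\geq1$ be minimal with ${\rm dim}\,V^{b-1}\geq r$, and take $P$ from Lemma \ref{separate}. Put $\lambda=2^{1/b}-1\geq(\log2)/b$, and choose $Y\subset W$ as in Lemma \ref{plunnecke}.

The kernel of $P$ on $U$ is $U_I$, which meets $Y$ trivially. So the kernel of the projection $V^bY\to U_I$ contains the subspace $PY$, of dimension ${\rm dim}\,Y$. The image of this projection has dimension at least $2r-{\rm dim}\,W/Y$. Since $\sum_{j<b}(1+\lambda)^j=1/\lambda$, we find
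$$2r\leq{\rm dim}\,W/Y+\sum_{j=0}^{b-1}\gamma(V^jY)\leq{\rm dim}\,W/Y+\frac{\gamma(Y)}{\lambda}\leq\frac{2d}{\lambda}.$$
Thus $r\log2\leq bd$. The canonical image is a surface, so ${\rm dim}\,V^j\geq\binom{j+2}{2}$, and the minimality of $b$ gives $b^2-b+2\leq2r$. As $7b^2\leq8(b^2-b+2)$, we get $b^2\leq16r/7$, and finally $r\leq16d^2/(7\log^22)\leq5d^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Choose a dominant projection $Z\to S^r$ with $r$ maximal, and let $Z_1$ be a component of its fibre through a general point of $Z$. It has codimension $2r\leq10d^2$. By maximality, $Z_1$ dominates no factor of $S^k$, so its $k$ projections lie on a curve.
\end{proof}

\section{Sheaves and generic points}\label{secsheaves}

Here and in Section \ref{secupper}, $K_S$ is very ample. We put $\delta=K_S^2$ and $q=h^1(\cO_S)$. The letter $c$ denotes constants depending only on $S$, which may change from line to line, and $t_+=\max(t,0)$. For a coherent sheaf $\cE$ we use the additive invariant
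$$e(\cE):=c_1(\cE)\cdot K_S+{\rm rank}\,\cE.$$

Let $I$ and $J$ be disjoint sets of $n\geq1$ points, each of which is generic. Their union is {\it not} assumed to be generic. Define the real number $m>0$ by
$$n=\delta m^2/2.$$
A sheaf $Q$ is {\it admissible} if it is a direct sum of skyscraper vector spaces $Q_x$, $x\in I\cup J$, of dimension at most $2$. Our aim is to show that a sheaf $\cE$ of dimension $1$ or $2$ accounts for at most about $m\,e(\cE)$ dimensions of such a $Q$. We need two preliminary facts.

\begin{lemma}\label{generic}
Let $A\subset S$ be a generic finite set.
\begin{enumerate}
\item Every line bundle $L$ satisfies $h^0(\cI_A\otimes L)\leq(h^0(L)-|A|+q)_+$.
\item Every integral curve $E\subset S$ of geometric genus $g$ satisfies $\sum_{x\in A}\min(2,{\rm mult}_xE)\leq g$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $a=|A|$ and $t=h^0(\cI_A\otimes L)$, and assume $t\geq1$. Consider the tuples $(D,x_1,\ldots,x_a)$, where $D$ is an effective divisor algebraically equivalent to $L$ with $h^0(\cO(D))=h^0(L)$, and $x_i\in D$. They form a variety defined over $\mathbf{F}$, of dimension at most $q+h^0(L)-1+a$. Its fibre over the generic point $A$ of $S^a$ has dimension at least $t-1$. So its dimension is at least $2a+t-1$.

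2. Let $B$ be the smallest closed subvariety of the Hilbert scheme which is defined over $\mathbf{F}$ and contains $[E]$. After shrinking $B$ over $\mathbf{F}$, its members are integral of geometric genus $g$. At a general point $[E']$, with normalization $\nu:\widetilde{E}'\to S$, the tangent space to $B$ injects into the sections of the normal sheaf of $\nu$ modulo torsion \cite{AC}. This line bundle is contained in $K_{\widetilde{E}'}\otimes\nu^*K_S^{-1}$, so ${\rm dim}\,B\leq g$. Suppose that $A$ contains $a$ singular points and $b$ smooth points of $E$. The members of $B$, marked with $a$ singular points and $b$ further points, form a variety of dimension at most $g+b$, which dominates $S^{a+b}$ since $A$ is generic. Hence $2a+b\leq g$.
\end{proof}

\begin{lemma}\label{numerical}
Let $0\leq s_I,s_J\leq2n$ and $e,c_0\geq0$. If
$$\max(s_I,s_J)+(s_I-n)_++(s_J-n)_+\leq\frac{e^2}{2\delta}+c_0e,$$
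then $s_I+s_J\leq(m+2c_0)e$.
\end{lemma}

\begin{proof}
If $e\leq\delta m$, use $s_I+s_J\leq2\max(s_I,s_J)$. Otherwise put $u=(s_I+s_J)/2\in[0,2n]$. The left side of the hypothesis is at least $u+2(u-n)_+\geq u^2/n$. Thus $4u^2\leq m^2(e^2+2\delta c_0e)$, and $2u\leq m(e+\delta c_0)\leq(m+c_0)e$.
\end{proof}

\begin{proposition}\label{dimone}
If $\cG$ is a pure sheaf of dimension $1$ and $Q$ is an admissible quotient of $\cG$, then ${\rm dim}\,Q\leq(m+c)\,e(\cG)$.
\end{proposition}

\begin{proof}
Near a point $x$, the sheaf $\cG$ is presented by a square matrix of size ${\rm dim}\,\cG\otimes\mathbf{C}(x)$ whose entries vanish at $x$. Its Fitting divisor, which represents $c_1(\cG)$, therefore has multiplicity at least ${\rm dim}\,Q_x$ at $x$. Writing this divisor as a sum of integral curves, we are reduced to showing that for an integral curve $E$ with $e=E\cdot K_S$, the numbers
$$s_I=\sum_{x\in I}\min(2,{\rm mult}_xE),\qquad s_J=\sum_{x\in J}\min(2,{\rm mult}_xE)$$
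satisfy $s_I+s_J\leq(m+c)e$. The geometric genus of $E$ is at least $\max(s_I,s_J)$ by Lemma \ref{generic}, and $E$ has at least $(s_I-n)_++(s_J-n)_+$ singular points. The sum of these two numbers is at most $p_a(E)$. By the Hodge index theorem, $p_a(E)\leq e^2/(2\delta)+3e/2$, so Lemma \ref{numerical} applies.
\end{proof}

We turn to torsion free sheaves. Given a morphism $\cE\to Q$ with $Q$ admissible, let $s_I(\cE)$ and $s_J(\cE)$ be the ranks of the maps $H^0(\cE)\to Q_I$ and $H^0(\cE)\to Q_J$, and put
$$s(\cE):=s_I(\cE)+s_J(\cE).$$

\begin{proposition}\label{dimtwo}
If $\cE$ is torsion free and globally generated, then $s(\cE)\leq(m+c)\,e(\cE)$.
\end{proposition}

\begin{proof}
{\it Step 1. Counting sections.} For a torsion free sheaf $\cA$ and $j\geq0$, put
$$f_j=h^0(\cA(-j))-h^0(\cA(-j-1)),$$
so that $h^0(\cA)=\sum_jf_j$. Let $C\in|K_S|$ be general. Then $f_j$ is the dimension of the image $F_j$ of $H^0(\cA(-j))$ in $H^0(\cA(-j)_{\mid C})$. In particular
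\begin{equation}\label{rankone}
f_j\leq(e(\cA)-\delta j)_+\quad\text{if}\ {\rm rank}\,\cA=1.
\end{equation}

In general, let $\rho_j$ be the rank of the subsheaf generated by $H^0(\cA(-j))$. It is nonincreasing in $j$. A general $\ell\in V$ cuts out $\delta$ distinct points on $C$, at each of which $H^0(\cA(-j))$ spans a space of dimension $\rho_j$. These points impose independent conditions on $V^\delta$. As $F_j\supset V^\delta F_{j+\delta}$, the evaluation of $F_j$ at these points has rank at least $\delta\rho_{j+\delta}$. Its kernel contains $\ell F_{j+1}$. Hence $f_j-f_{j+1}\geq\delta\rho_{j+\delta}$.

If $\cA$ is globally generated, then $\cA_{\mid C}$ is a successive extension of line bundles of nonnegative degree, so $f_0\leq e(\cA)$. Summing the last inequality gives
\begin{equation}\label{slope}
f_j\leq e(\cA)-\rho_j\,\delta\,(j-\delta)_+.
\end{equation}
Since $f_j=0$ when $\rho_j=0$, we obtain
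\begin{equation}\label{hzero}
h^0(\cA)\leq\frac{e(\cA)^2}{2\delta}+c\,e(\cA).
\end{equation}
By (\ref{rankone}), the bound (\ref{hzero}) also holds for every $\cA$ of rank $1$ with $e(\cA)\geq0$.

\medskip
{\it Step 2. The inequality holds for every torsion free sheaf $\cL$ of rank $1$ with $e:=e(\cL)\geq1$, globally generated or not.}

If $e\leq\delta m$, this follows from $s(\cL)\leq2h^0(\cL)$ and (\ref{hzero}). So assume $e\geq\delta m$. We may also assume $s_I\geq s_J$ and $t:=h^0(\cL)>0$. Let $L=\cL^{**}$, and let $A\subset I$ and $A'\subset J$ be the sets of points where $\cL\neq L$. At the other points of $I\cup J$, the image of $\cL$ in $Q_x$ has dimension at most $1$. Therefore
$$t\geq s_I,\qquad|A|\geq(s_I-n)_+,\qquad|A'|\geq(s_J-n)_+.$$
By Lemma \ref{separate}, there is a section $P$ of $\cO(b)$, with $b\leq m+c$, vanishing on $I$ and nowhere on $J$. The space $H^0(\cI_A\otimes L)$ is nonzero, so its dimension is at most $h^0(L)-|A|+q$ by Lemma \ref{generic}. It contains $P\cdot H^0(L(-b))$. By the same lemma, its evaluation at $A'$ thus has rank at least $\min(|A'|-q,\,h^0(L(-b)))$. The kernel of this evaluation contains $H^0(\cL)$. Hence one of the following holds:
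$$t+|A|+|A'|\leq h^0(L)+2q,\qquad\text{or}\qquad t+|A|\leq h^0(L)-h^0(L(-b))+q.$$
In the first case, we conclude by (\ref{hzero}) and Lemma \ref{numerical}. In the second, (\ref{rankone}) gives
$$2s_I-n\leq\sum_{j=0}^{b-1}(e-\delta j)_++q\leq\int_0^m(e-\delta x)\,dx+ce=em-n+ce,$$
so that $s(\cL)\leq2s_I\leq(m+c)e$.

\medskip
{\it Step 3. Arbitrary rank.} Assume $\cE\neq0$ and put $e=e(\cE)\geq1$. If $e\geq2\delta m$, then $s(\cE)\leq4n\leq me$. So let $e\leq2\delta m$.

Suppose first that $\cE$ has a saturated subsheaf $\cL$ of rank $1$ with $e(\cL)\geq e/2$. The quotient $\cE/\cL$ is torsion free and globally generated, and $e(\cE/\cL)\leq\delta m$. By Step 2 and (\ref{hzero}),
$$s(\cE)\leq s(\cL)+2h^0(\cE/\cL)\leq(m+c)\,e(\cL)+(m+c)\,e(\cE/\cL),$$
as required.

If there is no such subsheaf, apply Step 1 to $\cA=\cE$. When $\rho_j=1$, the sections of $\cE(-j)$ lie in $\cL(-j)$ for a saturated subsheaf $\cL$ of rank $1$, and (\ref{rankone}) gives $f_j\leq(e/2-\delta j)_+$. When $\rho_j\geq2$, we use (\ref{slope}). In all cases $f_j\leq(e-2\delta(j-\delta)_+)_+$. Thus
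$$s(\cE)\leq2h^0(\cE)\leq\frac{e^2}{2\delta}+ce\leq(m+c)e.\qedhere$$
\end{proof}

\section{The upper bound for the rank}\label{secupper}

We keep the notation of Section \ref{secsheaves}. The first statement of Theorem \ref{main} will be deduced from the following one.

\begin{proposition}\label{key}
Let $U$ be an admissible sheaf with ${\rm dim}\,U_x=2$ for all $x\in I\cup J$. Let $W\subset U$ be a subspace of dimension at most $2n+10\delta m$ which surjects onto $U_I$ and onto $U_J$. Then
$$\gamma(W)\geq2\delta m-c\sqrt{m}.$$
\end{proposition}

To prove it, we pass from a space of sections to the sheaf defined by its linear relations, in the spirit of Gotzmann's persistence theorem. Let $\cM$ be a coherent sheaf, $Y\subset H^0(\cM)$ a subspace, and $R$ the kernel of $V\otimes Y\to VY$. Define $\cF_Y$ and $\cK$ by the exact sequence
\begin{equation}\label{presentation}
0\to\cK\to R\otimes\cO(-1)\to Y\otimes\cO\to\cF_Y\to0.
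\end{equation}
The sheaf $\cK$ is locally free, being a second syzygy on a smooth surface. There is a natural map $\cF_Y\to\cM$. Let $T_Y\subset\cF_Y$ be the largest subsheaf of finite length, let $T'$ be the kernel of $T_Y\to\cM$, and put
$$\cF=\cF_Y/T',\qquad T=T_Y/T'.$$
Then $T$ is the largest subsheaf of finite length of $\cF$, and it injects into $\cM$. The space $Y$ embeds in $H^0(\cF)$, and the kernel of $V\otimes Y\to H^0(\cF(1))$ is again $R$. So the growth and the tightness of $Y$ are the same in $\cF$ as in $\cM$. We set
$$N_i=H^0(\cF(i))/V^iY.$$

Fix an integer $p\geq3$, depending only on $S$, such that $V^i=H^0(\cO(i))$ for all $i\geq p$. For a sheaf $B$ of finite length, write $B^\vee=\mathcal{E}xt^2(B,K_S)$, so that $H^0(B^\vee)=H^0(B)^*$.

\begin{lemma}\label{dual}
There are a torsion free sheaf $\cN$, a morphism $\cN\to T(p+1)^\vee$, and isomorphisms
$$H^0(\cN)\cong N_{p+1}^*,\qquad H^0(\cN(1))\cong N_p^*,$$
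such that the map induced on $H^0(\cN)$ is the transpose of $T(p+1)\to N_{p+1}$.
\end{lemma}

\begin{proof}
Let $\eta\in{\rm Ext}^2(\cF_Y,\cK)$ be the class of (\ref{presentation}). For $i\geq p$, the line bundles $\cO(i)$ and $\cO(i-1)$ have no higher cohomology, by Kodaira vanishing. So $\eta$ identifies $H^0(\cF_Y(i))/V^iY$ with $H^2(\cK(i))$, and
$$N_i={\rm Coker}\,\big(T'(i)\to H^2(\cK(i))\big).$$
The restriction of $\eta$ to $T_Y$ lies in ${\rm Ext}^2(T_Y,\cK)={\rm Hom}(\cK^*\otimes K_S,T_Y^\vee)$. After twisting, it gives morphisms $u_i:\cK^*\otimes K_S(-i)\to T_Y(i)^\vee$. On global sections, $u_i$ is Serre dual to $T_Y(i)\to H^2(\cK(i))$. Indeed, both maps come from the pairing that sends $t:\cO\to T_Y(i)$ and $\psi:\cK(i)\to K_S$ to $\psi\circ\eta\circ t\in H^2(K_S)$.

Let $\cN$ be the kernel of the composite of $u_{p+1}$ with $T_Y(p+1)^\vee\to T'(p+1)^\vee$. The two isomorphisms follow from the description of $N_i$, and $u_{p+1}$ maps $\cN$ into $T(p+1)^\vee$.
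\end{proof}

Put $e_-:={\rm dim}\,N_p-{\rm dim}\,N_{p+1}$. By Lemma \ref{dual},
\begin{equation}\label{eminus}
0\leq\gamma(H^0(\cN))\leq e_-.
\end{equation}

\begin{lemma}\label{budget}
If $Y$ is $\lambda$-tight, then $e(\cF)+e_-\leq(1+\lambda)^p\gamma(Y)$.
\end{lemma}

\begin{proof}
Lemma \ref{plunnecke}, applied in $\cF$, gives$$(1+\lambda)^p\gamma(Y)\geq\gamma(V^pY)=h^0(\cF(p+1))-h^0(\cF(p))+e_-.$$
For a general $C\in|K_S|$, the difference $h^0(\cF(p+1))-h^0(\cF(p))$ is the rank of the restriction map $H^0(\cF(p+1))\to H^0(\cF(p+1)_{\mid C})$. This map is onto. Indeed, $C$ avoids $T_Y$, so the kernel of $Y\otimes\cO_C(p+1)\to\cF(p+1)_{\mid C}$ is a quotient of $R\otimes\cO_C(p)$. It has no $H^1$, because $K_C=\cO_C(2)$. Moreover, the sections of $\cO_C(p+1)$ extend to $S$. The rank is therefore at least
$$\chi(\cF(p+1)_{\mid C})=c_1(\cF)\cdot K_S+p\,\delta\,{\rm rank}\,\cF\geq e(\cF).\qedhere$$
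\end{proof}

We can now restate Proposition \ref{dimtwo} in terms of growth.

\begin{corollary}\label{growthform}
Let $\cM$ be a torsion free sheaf with a morphism to an admissible sheaf. For every $\lambda>0$,
$$s(\cM)\leq\Big((m+c)(1+\lambda)^p+\frac2\lambda\Big)\,\gamma(H^0(\cM)).$$
\end{corollary}

\begin{proof}
Choose $Y\subset H^0(\cM)$ as in Lemma \ref{plunnecke}, and let $\cE$ be the quotient of the corresponding sheaf $\cF$ by its torsion. The sheaf $\cE$ is globally generated, it maps to $\cM$, and the image of $H^0(\cE)$ contains $Y$. So $s(\cM)\leq s(\cE)+2\,{\rm dim}\,H^0(\cM)/Y$. By Lemma \ref{budget} and (\ref{eminus}), we have $e(\cE)\leq e(\cF)\leq(1+\lambda)^p\gamma(Y)$. It remains to apply Proposition \ref{dimtwo}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume $m\geq1$ and $\gamma(W)\leq2\delta m$. Put $\lambda=m^{-1/2}$ and choose $Y\subset W$ as in Lemma \ref{plunnecke}, so that ${\rm dim}\,W/Y\leq cm^{3/2}$. Apply the construction above with $\cM=U$. By Lemma \ref{budget},
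\begin{equation}\label{total}
e(\cF)+e_-\leq\gamma(W)+c\sqrt{m}\leq cm.
\end{equation}
Let $\cT\subset\cF$ be the torsion subsheaf and $U^1\subset U$ its image. Put $\cG=\cT/T$ and $\cE=\cF/\cT$. The numbers $e(\cG)$ and $e(\cE)$ are nonnegative, with sum $e(\cF)$. We bound the three graded pieces of the filtration $T\subset U^1\subset U$, all of which are admissible.

The sheaf $\cG$ is zero or pure of dimension $1$, and it surjects onto $U^1/T$. By Proposition \ref{dimone},
\begin{equation}\label{pieceone}
{\rm dim}\,U^1/T\leq m\,e(\cG)+cm.
\end{equation}

The sheaf $\cE$ maps to $U/U^1$. The images of $Y$ in $(U/U^1)_I$ and in $(U/U^1)_J$ both have codimension at most ${\rm dim}\,W/Y$. By Proposition \ref{dimtwo},
\begin{equation}\label{piecetwo}
{\rm dim}\,U/U^1\leq s(\cE)+2\,{\rm dim}\,W/Y\leq m\,e(\cE)+cm^{3/2}.
\end{equation}

It remains to treat $T$. The kernel of $T_I(p+1)\to N_{p+1}$ embeds in the intersection of $U_I(p+1)$ and $V^{p+1}Y$ inside $U(p+1)$. For a general $\ell\in V$, the subspace $\ell^{p+1}Y$ has codimension at most $cm$ in $V^{p+1}Y$, by Lemma \ref{plunnecke}. Also
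$${\rm dim}\,(Y\cap U_I)\leq{\rm dim}\,{\rm Ker}\,(W\to U_J)\leq10\delta m.$$
So the kernel of $T_I(p+1)\to N_{p+1}$ has dimension at most $cm$, and the same holds for $J$. By transposition, the morphism $\cN\to T(p+1)^\vee$ of Lemma \ref{dual} satisfies $s(\cN)\geq{\rm dim}\,T-cm$. Corollary \ref{growthform} and (\ref{eminus}) then give
\begin{equation}\label{piecezero}
{\rm dim}\,T\leq m\,e_-+cm^{3/2}.
\end{equation}

Adding (\ref{pieceone}), (\ref{piecetwo}) and (\ref{piecezero}), and using (\ref{total}), we obtain
$$2\delta m^2={\rm dim}\,U\leq m\,\gamma(W)+cm^{3/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement 1]
Put $r=r(z)$ and $d_0=k-2r$. We may assume that $k$ is large and that $d_0\leq\sqrt{\delta k}$. We have $d_0\geq0$ by Theorem \ref{mumford}. The inverse image of $O_z$ in $S^k$ is a countable union of closed subvarieties and surjects onto $S^r$. So it contains an irreducible $Z$ which dominates $S^r$, and ${\rm dim}\,Z\geq k-d_0$. Lemma \ref{tangent} provides $I_0\subset\Gamma$ and $W_0\subset U$ with
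$$|I_0|=r,\qquad2r\leq{\rm dim}\,W_0\leq|\Gamma|\leq2r+d_0,\qquad\gamma(W_0)\leq2d_0,$$
such that $W_0$ surjects onto $U_{I_0}$ and injects into $U_{\Gamma\setminus I_0}$.

The cokernel of this injection has dimension at most $2(r+d_0)-2r=2d_0$. It is therefore spanned by the images of at most $2d_0$ of the planes $U_x$. Removing the corresponding points leaves a set $J_0\subset\Gamma\setminus I_0$ such that $W_0$ surjects onto $U_{J_0}$ and $|J_0|\geq r-2d_0$. Both $I_0$ and $J_0$ are generic, by Lemma \ref{tangent}.

Choose $I\subset I_0$ and $J\subset J_0$ with $n:=r-2d_0$ elements, and let $W$ be the image of $W_0$ in $U_{I\cup J}$. Since $2n=k-5d_0$, we have $\delta m=\sqrt{2\delta n}\geq\sqrt{\delta k}-c$. For $k$ large this gives ${\rm dim}\,W\leq2n+5d_0\leq2n+10\delta m$, so Proposition \ref{key} applies. For a general $\ell\in V$, the space $VW/\ell W$ is a quotient of $VW_0/\ell W_0$. Hence
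$$2d_0\geq\gamma(W)\geq2\delta m-c\sqrt{m}\geq2\sqrt{\delta k}-ck^{1/4}.\qedhere$$
\end{proof}

\section{Cycles of large rank}\label{seclower}

The lower bound comes from the Riemann--Roch theorem on curves through the given points, as in O'Grady's study of the $K3$ case \cite{OG}. We let the curves acquire singular points, so as to reach every value of $r$ with a bounded error.

\begin{proposition}\label{lower}
Let $S$ be a surface with $p_g(S)>0$, let $H$ be a very ample divisor, and let $\Sigma\subset S$ be a finite set. There is a constant $c'$ such that, for all large $r$, every $0$-cycle $z$ supported on $\Sigma$ with
$${\rm deg}\,z\geq2r+(K_S\cdot H)\sqrt{2r/H^2}+c'$$
has rank at least $r$.
\end{proposition}

\begin{proof}
Put $t=|\Sigma|$. Let $b$ be minimal with ${\rm dim}\,|bH|\geq r+t$, and put $\nu={\rm dim}\,|bH|-r-t$. Then $b=\sqrt{2r/H^2}+O(1)$ and $\nu=O(b)$.

Let $A$ be a general set of $\nu$ points. The curves of $|bH|$ which contain $\Sigma$ and are singular along $A$ form a linear system $\Lambda_A$ of dimension at least $r-2\nu$. Its general member is integral for large $r$. Indeed, by the argument of Lemma \ref{separate}, the set $A$ is cut out by curves of $|b'H|$ with $b'=O(\sqrt b)$. Add two such curves, a curve of $|tH|$ containing $\Sigma$, and an arbitrary curve of $|(b-2b'-t)H|$. This shows that $\Lambda_A$ has no base points outside $A\cup\Sigma$ and embeds the complement, so Bertini's theorem applies.

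Now let $A$ vary. An integral curve has finitely many singular points, so we obtain a family of integral curves of dimension at least $r$. Thus $r$ general points $x_1,\ldots,x_r$ lie on one of them, say $E$. The normalization $\widetilde{E}$ has genus at most
$$g:=p_a(bH)-\nu=r+t+b\,K_S\cdot H+2-\chi(\cO_S).$$
The cycle $z-\sum_ix_i$ is the direct image of a divisor on $\widetilde{E}$ of degree ${\rm deg}\,z-r$. For a suitable $c'$, this degree is at least $g$, so the divisor is linearly equivalent to an effective one.

Finally, the tuples $(x_i)$ for which $z-\sum_ix_i$ is effective form a countable union of closed subsets of $S^r$. This union contains a dense open set, so it is all of $S^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, statement 2]
Apply Proposition \ref{lower} with $H=K_S$, taking for $\Sigma$ the support of a representative of $z$. For large $k=N\,{\rm deg}\,z$, the integer $r=\lfloor\frac12(k-\sqrt{K_S^2k}-c')\rfloor$ satisfies $2r+\sqrt{2K_S^2r}+c'\leq k$. So $r(Nz)\geq\frac12(k-\sqrt{K_S^2k})-O(1)$, and statement 1 gives the opposite inequality up to $O(k^{1/4})$.
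\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
Put $r=r(Nz)$. Proposition \ref{lower} gives $k-2r=O(\sqrt k)$, so $r\sim k/2$. As in Section \ref{secupper}, the orbit of $Nz$ provides a subvariety $Z\subset S^k$ which dominates $S^r$ and has dimension at least $2r$. Theorem \ref{orbits} then gives $k-2r\geq\sqrt{r/5}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello, M. Cornalba. Su una congettura di Petri, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem{BN} M. Baker, S. Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph, Adv. Math. 215 (2007), 766--788.

\bibitem{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, B. Ullery. Measures of irrationality for hypersurfaces of large degree, Compos. Math. 153 (2017), 2368--2393.

\bibitem{BV} A. Beauville, C. Voisin. On the Chow ring of a $K3$ surface, J. Algebraic Geom. 13 (2004), 417--426.

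\bibitem{Le} C. Lecouvey. Pl\"unnecke and Kneser type theorems for dimension estimates, Combinatorica 34 (2014), 331--358.

\bibitem{LP} A. F. Lopez, G. P. Pirola. On the curves through a general point of a smooth surface in $\mathbf{P}^3$, Math. Z. 219 (1995), 93--106.

\bibitem{MZ} A. Marian, X. Zhao. On the group of zero-cycles of holomorphic symplectic varieties, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem{Mu} D. Mumford. Rational equivalence of $0$-cycles on surfaces, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{OG} K. O'Grady. Moduli of sheaves and the Chow group of $K3$ surfaces, J. Math. Pures Appl. 100 (2013), 701--718.

\bibitem{OAI} OpenAI. Bloch's conjecture for surfaces with $p_g=0$, preprint (2026), github.com/openai/math.

\bibitem{Pe} G. Petridis. New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012), 721--733.

\bibitem{Ro} A. A. Roitman. Rational equivalence of zero-dimensional cycles, Mat. Sb. 89 (1972), 569--585.

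\bibitem{SYZ} J. Shen, Q. Yin, X. Zhao. Derived categories of $K3$ surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties, Compos. Math. 156 (2020), 179--197.

\bibitem{Vo15} C. Voisin. Rational equivalence of $0$-cycles on $K3$ surfaces and conjectures of Huybrechts and O'Grady, in {\it Recent advances in algebraic geometry}, London Math. Soc. Lecture Note Ser. 417 (2015), 422--436.

\bibitem{Vo16} C. Voisin. Remarks and questions on coisotropic subvarieties and $0$-cycles of hyper-K\"ahler varieties, in {\it $K3$ surfaces and their moduli}, Progr. Math. 315 (2016), 365--399.

\bibitem{Vo18} C. Voisin. Chow ring and gonality of general abelian varieties, Ann. H. Lebesgue 1 (2018), 313--332.

\end{thebibliography}

\end{document}
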